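\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{On decision problems for algebraic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
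\subjclass[2020]{37B15, 68Q80, 12H10, 14A10, 03D35}
\keywords{cellular automaton, algebraic variety, reversibility, surjectivity, decidability, difference field}

\begin{abstract}
For cellular automata over $\Z^d$ with a finite alphabet, injectivity and surjectivity are decidable if $d=1$ (Amoroso and Patt) and undecidable if $d\geq 2$ (Kari). We settle both decision problems for Gromov's algebraic cellular automata. Injectivity is decidable for every $d$ if the alphabet is irreducible, and for every alphabet if $d=1$. Surjectivity is undecidable, already for $d=1$ and the alphabet $\C^4$. Decidability in higher dimension comes from a sharp bound, valid in all characteristics: if the alphabet is irreducible of dimension $n$ and $P$ is the convex hull of a memory set, then the inverse automaton has memory in $(n-1)P-nP$. We also deduce that automorphisms of partial difference polynomial rings can be recognized algorithmically.
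\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with the two classical decision problems for cellular automata, injectivity and surjectivity, when the alphabet is an algebraic variety and the local rule is a morphism. Such automata were introduced by Gromov~\cite{gromov}. For finite alphabets, the answer depends on the dimension of the lattice and is the same for both problems. We show that for polynomial automata on affine space, the answer depends on the problem and is the same in all dimensions.
\par
We begin with some terminology. Throughout, $G\coloneqq\Z^d$ with $d\geq 1$. For a set $A$, the \emph{alphabet}, the maps $c\colon G\to A$ are called \emph{configurations}. A map $\tau\colon A^G\to A^G$ is a \emph{cellular automaton} if it has the form
\begin{equation}
\label{e:ca}
\tau(c)(g)=\mu\big((c(g+m))_{m\in M}\big)\qquad (c\in A^G,\ g\in G)
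\end{equation}
for some non-empty finite set $M\subset G$, a \emph{memory set}, and some map $\mu\colon A^M\to A$, the \emph{local rule}. It is \emph{reversible} if it is bijective and $\tau^{-1}$ is again a cellular automaton. By a \emph{variety} over an algebraically closed field $K$ we mean a reduced separated $K$-scheme of finite type.

\begin{definition}
Let $X$ be a variety over $K$ and let $A\coloneqq X(K)$. A cellular automaton $\tau\colon A^G\to A^G$ is \emph{algebraic} if its local rule is induced by a morphism $X^M\to X$.
\end{definition}

For algorithmic purposes we take $K=\C$. A \emph{presentation} of an algebraic cellular automaton consists of the set $M\subset\Z^d$, of polynomials over $\Q$ defining an algebraic set $A\subset\C^m$, and of polynomials over $\Q$ defining the local rule. The two problems are to decide, from a presentation, whether $\tau$ is injective and whether $\tau$ is surjective.
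\par
For finite alphabets, Amoroso and Patt~\cite{amoroso-patt} gave algorithms for both problems when $d=1$, and Czeizler and Kari~\cite{czeizler-kari} later found the optimal bound on the memory of the inverse. For $d\geq 2$, Kari~\cite{kari} proved that both problems are undecidable. In particular, the memory of the inverse then admits no computable bound. B\'eaur and Kari~\cite{beaur-kari} showed that decidability is restored in all dimensions if the alphabet is a finite group and $\tau$ is a group homomorphism.
\par
The qualitative theory of algebraic cellular automata is well understood. Over an uncountable algebraically closed field, injectivity implies reversibility, and surjectivity can be tested on finite patterns (see \cite{gromov}, \cite{cc}, \cite{ccp}, and Theorem~\ref{t:known} below). These facts are proved with inverse limits, and the proofs give no bounds. General methods of difference algebra do not supply bounds either. Indeed, injectivity is a special case of the membership problem for radical difference ideals, which Pogudin, Scanlon, and Wibmer~\cite{psw} showed to be undecidable even for $d=1$. As far as we know, neither of the two problems had been solved, even for $d=1$ and $A=\C^n$. Our first two theorems solve them.

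\begin{theorem}
\label{t:inj}
In each of the following cases, there is an algorithm that decides from a presentation whether an algebraic cellular automaton $\tau\colon A^{\Z^d}\to A^{\Z^d}$ is injective:
\begin{enumerate}[label=(\roman*)]
\item $A$ is irreducible and $d$ is arbitrary;
\item $d=1$ and $A$ is arbitrary.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{t:surj}
No algorithm decides whether a cellular automaton $\tau\colon(\C^4)^\Z\to(\C^4)^\Z$, with memory set $\{0,1\}$ and a local rule given by polynomials over $\Z$, is surjective. Consequently, surjectivity of polynomial cellular automata with alphabet $\C^4$ is undecidable over $\Z^d$ for every $d\geq 1$.
\end{theorem}

Every cellular automaton with a finite alphabet has a presentation, so Kari's theorem covers the remaining case. The outcome is as follows.

\begin{center}
\begin{tabular}{l|ccc}
 & $A$ finite & $A$ irreducible & $A$ arbitrary\\ \hline
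injectivity, $d=1$ & decidable & decidable & decidable\\
injectivity, $d\geq 2$ & undecidable & decidable & undecidable\\
surjectivity, $d=1$ & decidable & undecidable & undecidable\\
surjectivity, $d\geq 2$ & undecidable & undecidable & undecidable
\end{tabular}
\end{center}

Theorem~\ref{t:inj}.(i) rests on an explicit bound for the inverse. Let $P\subset\R^d$ be the convex hull of $M$. For $n\geq 1$ we put
\begin{equation}
\label{e:Sn}
S_n(M)\coloneqq\big((n-1)P-nP\big)\cap\Z^d,
\end{equation}
where $(n-1)P-nP=\{(n-1)p-np' : p,p'\in P\}$.

\begin{theorem}
\label{t:bound}
Let $X$ be an irreducible variety of dimension $n\geq 1$ over an algebraically closed field $K$, and let $A\coloneqq X(K)$. If $\tau\colon A^G\to A^G$ is a reversible algebraic cellular automaton with memory set $M$, then $S_n(M)$ is a memory set of $\tau^{-1}$.
\end{theorem}

For instance, if $\tau$ has radius $r$, then $\tau^{-1}$ has radius at most $(2n-1)r$. The bound does not involve the degree of the local rule, the singularities of $X$, or the characteristic. It is sharp for all $n$ and $M$ (Example~\ref{ex:sharp}). For a linear automaton on $K^n$, viewed as a matrix of Laurent polynomials, it is just Cramer's rule. Thus nonlinear automata obey the same bound as linear ones.
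\par
In the proof, determinants are replaced by the transcendence degree of difference fields. The argument uses a monotone sequence of integer increments, an idea that goes back to the delay bound of Sain and Massey~\cite{sain-massey} for linear systems. Other results in the same spirit are Gabber's bound on the degree of the inverse of a polynomial automorphism (see~\cite{bcw}) and Ollivier's work on inverses of differential rational maps~\cite{ollivier}.
\par
The method applies over any field and solves the automorphism problem for inversive partial difference polynomial rings.

\begin{corollary}
\label{c:rings}
Let $k$ be a field and let $G$ act by translation on the polynomial ring $R\coloneqq k[x_i(g) : 1\leq i\leq n,\ g\in G]$. Let $\theta$ be a $G$-equivariant endomorphism of the $k$-algebra $R$ such that each $\theta(x_i(0))$ involves only variables $x_j(m)$ with $m\in M$. Then $\theta$ is an automorphism if and only if
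\[
x_1(0),\dots,x_n(0)\in k[\theta(x_j(g)) : 1\leq j\leq n,\ g\in S_n(M)].
\]
If $k$ is computable, it is therefore decidable whether $\theta$ is an automorphism.
\end{corollary}

Section~\ref{s:ca} lists the known results we use and translates the notion of a memory set into field theory. Theorem~\ref{t:bound} and Corollary~\ref{c:rings} are proved in Section~\ref{s:rev}, Theorem~\ref{t:inj} in Section~\ref{s:inj}, and Theorem~\ref{t:surj} in Section~\ref{s:surj}. Section~\ref{s:ex} shows by examples that Theorem~\ref{t:bound} cannot be improved. Two appendices give proofs of standard facts about injective endomorphisms and difference fields.

\section{Algebraic cellular automata}
\label{s:ca}

In this section, $X$ is a variety over an algebraically closed field $K$, $A\coloneqq X(K)$, and $\tau\colon A^G\to A^G$ is an algebraic cellular automaton with memory set $M$. We identify a variety with its set of $K$-points, equipped with the Zariski topology.

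\subsection{Finite patterns}
For a finite set $S\subset G$, put $S^+\coloneqq(S+M)\cup\{0\}$. Formula~\eqref{e:ca} defines a morphism
\[
\tau_S\colon X^{S^+}\to X^S\quad\text{such that}\quad \tau_S(c\vert_{S^+})=\tau(c)\vert_S\ \text{ for all } c\in A^G.
\]
We say that $S$ is \emph{determining} for $\tau$ if
\begin{equation}
\label{e:determining}
\tau_S(u)=\tau_S(u')\ \Longrightarrow\ u(0)=u'(0)\qquad\text{for all } u,u'\in A^{S^+}.
\end{equation}
A finite set containing a determining set is determining. Since $\tau$ commutes with translations, it is injective as soon as it has a determining set. When $\tau$ is bijective, a non-empty set $S$ is determining exactly when $\tau^{-1}$ is a cellular automaton with memory set $S$.
\par
We shall use the following results, which originate in~\cite{gromov}. They are proved in~\cite{cc} for affine algebraic sets, and in general in \cite[Theorems~1.2, 1.3, 4.1, and Lemma~B.2]{ccp}.

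\begin{theorem}
\label{t:known}
Assume that $K$ is uncountable.
\begin{enumerate}[label=(\roman*)]
\item If $\tau$ is injective, then $\tau$ is reversible.
\item If $\tau_S$ is surjective for every finite $S\subset G$, then $\tau$ is surjective.
\item An inverse sequence of non-empty constructible subsets of varieties over $K$, with transition maps induced by morphisms, has a non-empty limit.
\end{enumerate}
\end{theorem}

\subsection{Periodic configurations}
For an integer $q\geq 1$, put $Q\coloneqq G/qG$. The configurations invariant under $qG$ are the points of the variety $X^Q$, and $\tau$ acts on them through a morphism $\tau^{(q)}\colon X^Q\to X^Q$. A given finite subset of $G$ embeds in $Q$ for all large $q$. In particular, every finite pattern extends to a periodic configuration.

\subsection{The function field}
\label{ss:field}
Suppose now that $X$ is irreducible of dimension $n\geq 1$ and that $\tau$ is bijective. The varieties $X^\Omega$, for $\Omega\subset G$ finite, are irreducible. Let $E$ be the direct limit of their function fields. Translations give an action of $G$ on $E$ by $K$-automorphisms.
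\par
Fix a transcendence basis $\xi_1,\dots,\xi_n$ of $K(X)$ over $K$. For $g\in G$, let $x_i(g)\in E$ and $y_i(g)\in E$ be the pull-backs of $\xi_i$ under the surjective maps $c\mapsto c(g)$ and $c\mapsto\tau(c)(g)$, respectively. An element $h\in G$ sends $x_i(g)$ to $x_i(g+h)$ and $y_i(g)$ to $y_i(g+h)$. For $S\subset G$, we write $x(S)$ for the family of all $x_i(g)$ with $1\leq i\leq n$ and $g\in S$. We abbreviate $x(\{g\})$ to $x(g)$, and we use the same notation for $y$.
\par
For $\Omega$ finite, $x(\Omega)$ is a transcendence basis of $K(X^\Omega)$. Hence $x(G)$ is algebraically independent over $K$, and $y(0)$ is algebraic over $K(x(M))$. Each $\tau_S$ is surjective, so $y(G)$ is algebraically independent over $K$ as well.
\par
The next lemma says that memory sets of $\tau^{-1}$ can be detected at the generic point.

\begin{lemma}
\label{l:generic}
Under the above hypotheses, a finite set $S\subset G$ is determining for $\tau$ if and only if $x(0)$ is algebraic over $K(y(S))$.
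\end{lemma}

\begin{proof}
Let $Z$ be the closure of the image of the morphism
\[
\psi\colon X^{S^+}\to X^S\times X,\qquad u\mapsto(\tau_S(u),u(0)).
\]
The variety $Z$ is irreducible and surjects onto $X^S$. Its dimension is the transcendence degree of $K(y(S),x(0))$ over $K$. Thus $x(0)$ is algebraic over $K(y(S))$ if and only if $\dim Z=\dim X^S$.
\par
If $S$ is determining, the image of $\psi$ projects injectively to $X^S$. This image contains a dense open subset of $Z$, so $\dim Z=\dim X^S$.
\par
Conversely, assume that $\dim Z=\dim X^S$. Then $Z\to X^S$ has finite fibers over some dense open set $U\subset X^S$. Choose $q$ so that $S\cup S^+$ embeds in $Q=G/qG$. Put $Y\coloneqq X^Q$ and $F\coloneqq\tau^{(q)}$, and let $\pi\colon Y\to X^S$ be the projection. By Lemma~\ref{l:finite}, the injective endomorphisms $F$ of $Y$ and $F\times F$ of $Y\times Y$ are homeomorphisms.
\par
Let $s\in U$. The set $F^{-1}(\pi^{-1}(s))$ is homeomorphic to $X^{Q\setminus S}$ and is therefore irreducible. Its image under $c\mapsto c(0)$ lies in the fiber of $Z$ over $s$, which is finite. So this image is a single point.
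\par
Now consider
\[
D\coloneqq\{(c,c')\in Y\times Y : \pi(F(c))=\pi(F(c'))\}.
\]
The homeomorphism $F\times F$ carries $D$ onto a copy of $X^S\times X^{Q\setminus S}\times X^{Q\setminus S}$, so $D$ is irreducible. We have just shown that $c(0)=c'(0)$ on the non-empty open subset of $D$ lying over $U$. This condition is closed because $X$ is separated. It therefore holds on all of $D$. Every element of $A^{S^+}$ extends to a point of $Y$, and \eqref{e:determining} follows.
\end{proof}

\section{Reversibility}
\label{s:rev}

We derive Theorem~\ref{t:bound} from a statement about fields. If $G$ acts on a field $E$ and $x=(x_1,\dots,x_n)\in E^n$, we write $x_i(g)\coloneqq g\cdot x_i$ and define $x(S)$ as in Subsection~\ref{ss:field}.

\begin{theorem}
\label{t:fields}
Let $E/k$ be a field extension on which $G$ acts by $k$-automorphisms. Let $x,y\in E^n$ with $n\geq 1$, and let $M\subset G$ be finite and non-empty. Assume that:
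\begin{enumerate}[label=(\alph*)]
\item each of the families $x(G)$ and $y(G)$ is algebraically independent over $k$;
\item $y(0)$ is algebraic over $k(x(M))$;
\item $x(0)$ is algebraic over $k(y(G))$.
\end{enumerate}
Then $x(0)$ is algebraic over $k(y(S_n(M)))$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:bound} from Theorem~\ref{t:fields}]
Take $k=K$ and let $E$, $x$, $y$ be as in Subsection~\ref{ss:field}, where (a) and (b) were checked. Since $\tau$ is reversible, it has a determining set, so (c) holds by Lemma~\ref{l:generic}. Theorem~\ref{t:fields} and the other implication in Lemma~\ref{l:generic} show that $S_n(M)$ is determining.
\end{proof}

We keep the hypotheses of Theorem~\ref{t:fields} and prepare its proof. Let $v\in E$ be algebraic over $k(y(G))$. By Gauss's lemma, $v$ is a root of an irreducible element $\Pi$ of the polynomial ring $k[y(G)][T]$, and $\Pi$ is unique up to a scalar. Let $\supp(v)$ be the finite set of those $g\in G$ for which some $y_i(g)$ occurs in $\Pi$. An irreducible polynomial stays irreducible when new variables are adjoined. Hence, for every $S\subset G$,
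\begin{equation}
\label{e:supp}
v\text{ is algebraic over } k(y(S))\iff\supp(v)\subset S.
\end{equation}
Moreover, $\supp(h\cdot v)=h+\supp(v)$ for all $h\in G$.
\par
Fix a surjective homomorphism $\varphi\colon G\to\Z$, put $H\coloneqq\ker\varphi$, and choose $e\in G$ with $\varphi(e)=1$. For $j\in\Z$, consider the $H$-invariant fields
\[
\XX_j\coloneqq k(x(g) : \varphi(g)\leq j),\qquad \YY_j\coloneqq k(y(g) : \varphi(g)\leq j).
\]
For a finite family $U$ in $E$ and an $H$-invariant subfield $F$, we write $F\langle U\rangle$ for the field generated over $F$ by the $H$-translates of $U$. We write $\delta(U/F)$ for the difference transcendence degree with respect to $H$. Its properties are listed in Lemma~\ref{l:delta}. The essential one is that it is an integer.

\begin{lemma}
\label{l:upgrade}
Let $v\in E$ be algebraic over $k(y(G))$ and let $m\in\Z$. If $\delta(v/\YY_m)=0$, then $\varphi\leq m$ on $\supp(v)$.
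\end{lemma}

\begin{proof}
Order $G$ lexicographically. Suppose that $\{g\in\supp(v) : \varphi(g)>m\}$ is non-empty, and let $g_0$ be its largest element. Take $h\in H$. We have $\varphi(g_0+h)>m$, and $g_0+h\notin\supp(h'\cdot v)$ for every $h'\in H$ with $h'<h$. Thus the field
\[
\YY_m(h'\cdot v : h'\in H,\ h'<h)
\]
is algebraic over $k(y(G\setminus\{g_0+h\}))$. By~\eqref{e:supp}, the element $h\cdot v$ is not, because $g_0+h\in\supp(h\cdot v)$. So each $h\cdot v$ is transcendental over the field generated by $\YY_m$ and the earlier translates. The family $(h\cdot v)_{h\in H}$ is then algebraically independent over $\YY_m$, that is, $\delta(v/\YY_m)=1$.
\end{proof}

\begin{lemma}
\label{l:delay}
Suppose that $\varphi(M)\subset[0,r]$ for an integer $r\geq 0$. Then $\delta(x(0)/\YY_{(n-1)r})=0$.
\end{lemma}

\begin{proof}
For $l\in\Z$ put
\[
s_l\coloneqq\delta(x(0)/\XX_{-1}\YY_l),
\]
where juxtaposition denotes the compositum. These are non-negative integers, and $s_{l+1}\leq s_l$. Translation by $je$ gives
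\begin{equation}
\label{e:shift}
\delta(x(je)/\XX_{j-1}\YY_l)=s_{l-j}\qquad(j,l\in\Z).
\end{equation}
Note also that $\XX_j=\XX_{j-1}\langle x(je)\rangle$.
\par
Let $L>r$, and put
\[
U\coloneqq(x(e),x(2e),\dots,x(Le)),\qquad V\coloneqq(y(e),y(2e),\dots,y((L-r)e)).
\]
By (a), we have $\delta(U/k)=nL$ and $\delta(V/k)=n(L-r)$. By (b) and the hypothesis on $\varphi(M)$, the family $V$ is algebraic over $k\langle U\rangle$. Computing $\delta(U,V/k)$ in two ways, we find
\[
\delta(U/k\langle V\rangle)=nL-n(L-r)=nr.
\]
The field $\XX_0\YY_{L-r}$ contains $k\langle V\rangle$. Additivity and~\eqref{e:shift} therefore give
\[
\sum_{j=1}^{L}s_{L-r-j}=\delta(U/\XX_0\YY_{L-r})\leq nr.
\]
Letting $L$ tend to infinity, we obtain
\begin{equation}
\label{e:sum}
\sum_{l\geq-r}s_l\leq nr.
\end{equation}
Put $m\coloneqq(n-1)r$. If $s_m$ were non-zero, the $nr+1$ integers $s_{-r},\dots,s_m$ would all be at least $1$, contradicting~\eqref{e:sum}. Hence $s_l=0$ for all $l\geq m$.
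\par
By (c), the supports of the $x_i(0)$ are defined and finite. So there is an integer $J\geq 1$ such that $\XX_{-J}$ is algebraic over $\YY_m$. Let $W$ be the family formed by the $x(je)$ with $-J<j\leq 0$. Using~\eqref{e:shift} once more, we get
\[
\delta(x(0)/\YY_m)\leq\delta(W/\YY_m)=\delta(W/\XX_{-J}\YY_m)=\sum_{-J<j\leq 0}s_{m-j}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fields}]
Let $N$ be the union of the supports of $x_1(0),\dots,x_n(0)$. By~\eqref{e:supp}, it suffices to show that $N\subset(n-1)P-nP$.
\par
Let $\varphi$ and $e$ be as above, and let $a$ and $b$ be the minimum and the maximum of $\varphi$ on $M$. If we replace $y$ by $y(-ae)$, the hypotheses hold with $M-ae$ in place of $M$, and $N$ becomes $N+ae$. Since $\varphi(M-ae)\subset[0,b-a]$, Lemmas~\ref{l:delay} and~\ref{l:upgrade} give $\varphi\leq(n-1)(b-a)$ on $N+ae$. In other words,
\[
\varphi(g)\leq(n-1)b-na\qquad\text{for all } g\in N.
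\]
The right-hand side is the maximum on $(n-1)P-nP$ of the linear extension of $\varphi$. This polytope has integral vertices, so it is the intersection of the corresponding half-spaces as $\varphi$ runs over all surjective homomorphisms $G\to\Z$. It therefore contains $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rings}]
Let $E$ be the fraction field of $R$, and put $y_i(g)\coloneqq\theta(x_i(g))$ and $S\coloneqq S_n(M)$.
\par
Suppose that $\theta$ is an automorphism. Then $x_i(0)=p_i(y(G))$ for some polynomial $p_i$, and the irreducible polynomial of $x_i(0)$ is $T-p_i$. By Theorem~\ref{t:fields} and~\eqref{e:supp}, the polynomial $p_i$ involves only variables from $y(S)$.
\par
Conversely, suppose that every $x_i(0)$ lies in $k[y(S)]$. Then $\theta$ is surjective. Taking difference transcendence degrees with respect to the whole group $G$, we get
\[
n=\delta(x(0)/k)\leq\delta(y(0),x(0)/k)=\delta(y(0)/k).
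\]
By Lemma~\ref{l:delta}.(i), the family $y(G)$ is algebraically independent, so $\theta$ is injective.
\par
Finally, over a computable field, membership in a finitely generated subalgebra of a polynomial ring is decidable~\cite{shannon-sweedler}.
\end{proof}

\section{Injectivity}
\label{s:inj}

\subsection{Irreducible alphabets}
Theorem~\ref{t:bound} turns reversibility into a condition on a single morphism of varieties.

\begin{proposition}
\label{p:criterion}
Let $X$ be an irreducible variety of dimension at most $n$, where $n\geq 1$, over an algebraically closed field $K$. For an algebraic cellular automaton $\tau\colon X(K)^G\to X(K)^G$ with memory set $M$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\tau$ is reversible;
\item $S_n(M)$ is determining for $\tau$.
\end{enumerate}
If $K$ is uncountable, they are also equivalent to the injectivity of $\tau$.
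\end{proposition}

\begin{proof}
We may assume that $X$ is not a point. By convexity, $(n-1)P-nP=(n-1)(P-P)-P$, so $S_n(M)$ increases with $n$. Thus (a) implies (b) by Theorem~\ref{t:bound}.
\par
If (b) holds, there is a cellular automaton $\sigma$ with $\sigma\circ\tau=\Id$. Each $\tau^{(q)}$ is injective, hence surjective by Theorem~\ref{t:ax}. Therefore $\tau\circ\sigma$ fixes all periodic configurations. Since $\tau\circ\sigma$ is a cellular automaton and every finite pattern extends to a periodic configuration, $\tau\circ\sigma=\Id$. This gives (a). The last assertion follows from Theorem~\ref{t:known}.(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inj}.(i)]
Let $A\subset\C^m$ be irreducible. By Proposition~\ref{p:criterion}, $\tau$ is injective if and only if \eqref{e:determining} holds for $S=S_m(M)$. This condition is a first-order sentence in the language of rings, and it can be computed from the presentation. The first-order theory of $\C$ is decidable (see \cite[Chapters~2 and~3]{marker}).
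\end{proof}

\begin{remark}
The same algorithm works when the coefficients lie in any computable field $k$, of any characteristic, and $K$ is an uncountable algebraically closed extension of $k$. Indeed, quantifier elimination for algebraically closed fields is effective.
\end{remark}

Applying the Lefschetz principle to the sentence~\eqref{e:determining}, we also obtain the following.

\begin{corollary}
Let $\mu$ be a local rule on affine $n$-space given by polynomials over $\Z$. For a field $K$, let $\tau_K$ be the associated cellular automaton with alphabet $K^n$. If $\tau_\C$ is injective, then $\tau_{\overline{\F}_p}$ is reversible for all but finitely many primes $p$. Otherwise, $\tau_{\overline{\F}_p}$ is reversible for only finitely many $p$.\qed
\end{corollary}

\subsection{Arbitrary alphabets in dimension one}
Theorem~\ref{t:bound} fails for reducible alphabets (Example~\ref{ex:reducible}). When $d=1$ we use instead the pair graph, a standard tool for finite alphabets~\cite{sutner}. We combine it with the following case of the effective difference Nullstellensatz of Ovchinnikov, Pogudin, and Scanlon~\cite{ops}.

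\begin{theorem}
\label{t:ops}
Given polynomials over $\Q$ defining an algebraic set $\Gamma\subset\C^N\times\C^N$, one can compute an integer $B$ with the following property. If there are $v_0,\dots,v_B\in\C^N$ with $(v_j,v_{j+1})\in\Gamma$ for all $j<B$, then there are such sequences of every finite length.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:inj}.(ii)]
Let $A\subset\C^m$. After composing $\tau$ with a translation and enlarging the memory set, we may assume that $M=\{0,\dots,r\}$ with $r\geq 1$. Form a directed graph with vertex set $V\coloneqq A^r\times A^r$ by drawing an edge
\[
(u_0,\dots,u_{r-1};u'_0,\dots,u'_{r-1})\longrightarrow(u_1,\dots,u_r;u'_1,\dots,u'_r)
\]
whenever $\mu(u_0,\dots,u_r)=\mu(u'_0,\dots,u'_r)$. The edges form an algebraic subset of $V\times V$. Let $\Delta\subset V$ be the diagonal. Bi-infinite paths correspond to pairs of configurations with the same image. So $\tau$ is non-injective exactly when some bi-infinite path has a vertex outside $\Delta$.
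\par
We claim that this happens if and only if one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item some finite path starts and ends in $\Delta$ and has a vertex outside $\Delta$;
\item there are arbitrarily long paths in $V\setminus\Delta$.
\end{enumerate}
A bi-infinite path through a vertex outside $\Delta$ gives (1) if it meets $\Delta$ on both sides of that vertex, and gives (2) otherwise. Conversely, a path as in (1) can be continued inside $\Delta$ in both directions. If (2) holds, the paths in $V\setminus\Delta$ indexed by $\{-L,\dots,L\}$ form a non-empty constructible set for each $L$. Theorem~\ref{t:known}.(iii) then provides a bi-infinite path in $V\setminus\Delta$. This proves the claim.
\par
Condition (2) is decidable. To see this, attach to each vertex $(u;u')\in\C^{mr}\times\C^{mr}$ a vector $w\in\C^{mr}$ subject to the equation $w\cdot(u-u')=1$. Such a vector exists exactly when the vertex lies outside $\Delta$. By Theorem~\ref{t:ops}, condition (2) then reduces to the solvability of one computable system of polynomial equations.
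\par
The algorithm first tests (2), and answers ``non-injective'' if it holds. Otherwise, for $L=1,2,\dots$, it tests whether (1) holds with a path of length $L$ and whether $\{-L,\dots,L\}$ is determining. Both tests are first-order sentences. If $\tau$ is non-injective, the first test eventually succeeds and the second never does. If $\tau$ is injective, the first never succeeds and the second eventually does, by Theorem~\ref{t:known}.(i).
\end{proof}

\section{Surjectivity}
\label{s:surj}

We prove Theorem~\ref{t:surj} by a reduction from Post's correspondence problem. A polynomial rule on affine space cannot branch according to whether a step of a computation is correct. We get around this by letting the preimages of a pattern carry a free parameter. An incorrect step makes a certain polynomial in this parameter non-constant, and a non-constant polynomial has a root. Only a correct computation can then obstruct the existence of a preimage.
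\par
An instance of Post's problem is a list $(\alpha_1,\beta_1),\dots,(\alpha_s,\beta_s)$ of pairs of non-empty words over $\{1,2\}$. A \emph{solution} is a non-empty sequence $i_1,\dots,i_l$ with $\alpha_{i_1}\cdots\alpha_{i_l}=\beta_{i_1}\cdots\beta_{i_l}$. The existence of a solution is undecidable~\cite{post}.
\par
Write $|w|$ for the length of a word $w$ and $[w]$ for the integer with ternary expansion $w$. Define affine maps $\lambda_1,\dots,\lambda_s$ of $\C^2$ by
\[
\lambda_i(a,b)\coloneqq\big(3^{|\alpha_i|}a+[\alpha_i],\ 3^{|\beta_i|}b+[\beta_i]\big).
\]
Let $O^+$ be the set of images of $(0,0)$ under non-empty compositions of the $\lambda_i$, and put $O\coloneqq O^+\cup\{(0,0)\}$. The map $w\mapsto[w]$ is injective on words over $\{1,2\}$. Hence the instance has a solution if and only if $O^+$ contains a point $(a,b)$ with $a=b$.
\par
The graph of each $\lambda_i$ is defined by two equations of degree one. Let $e_1,\dots,e_N$ be the $N=2^s$ products obtained by choosing one of the two equations for each $i$. They have integer coefficients, and for $z,z'\in\C^2$ we have
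\begin{equation}
\label{e:step}
e_1(z,z')=\dots=e_N(z,z')=0\iff z'\in\{\lambda_1(z),\dots,\lambda_s(z)\}.
\end{equation}
\par
For $c\in(\C^4)^\Z$, write $c(j)=(a_j,b_j,u_j,v_j)$ and $z_j\coloneqq(a_j,b_j)$, and put
\[
\Phi_j\coloneqq a_jv_j^2+b_jv_j^3+\sum_{i=1}^N e_i(z_j,z_{j+1})\,u_j^{3+i}.
\]
We associate with the instance the cellular automaton
\begin{equation}
\label{e:post}
\tau(c)(j)\coloneqq\big(a_j,\ b_j,\ u_{j+1}-u_j-v_{j+1},\ (a_{j+1}-b_{j+1})v_{j+1}-\Phi_j\big).
\end{equation}

\begin{proposition}
\label{p:post}
The cellular automaton~\eqref{e:post} is surjective if and only if the instance has no solution.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:surj} from Proposition~\ref{p:post}]
The rule~\eqref{e:post} has memory set $\{0,1\}$ and integer coefficients, and it is computable from the instance. This settles the case $d=1$. For $d\geq 2$, apply the same rule on every line parallel to the first axis. The resulting automaton is a product of copies of $\tau$, so it is surjective exactly when $\tau$ is.
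\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:post}]
A preimage of a configuration $(z_j,p_j,q_j)_{j\in\Z}$ is the same as a solution $(u_j,v_j)_{j\in\Z}$ of the equations
\begin{equation}
\label{e:system}
u_{j+1}=u_j+v_{j+1}+p_j,\qquad (a_{j+1}-b_{j+1})v_{j+1}=\Phi_j+q_j.
\end{equation}
\par
Suppose first that the instance has a solution, and take one of minimal length $l$. It gives points $z_0=(0,0),z_1,\dots,z_l$, each the image of the previous one under some $\lambda_i$, with $a_l=b_l$ and $a_j\neq b_j$ for $0<j<l$. Consider any configuration with these $z_j$, with $q_j=0$ for $0\leq j<l-1$, and with $q_{l-1}=1$. Assume that~\eqref{e:system} has a solution. Then $\Phi_0=0$ by~\eqref{e:step}. If $\Phi_j=0$ and $0\leq j<l-1$, then $v_{j+1}=0$ by~\eqref{e:system}, and so $\Phi_{j+1}=0$ by~\eqref{e:step}. Thus $\Phi_{l-1}=0$, and the second equation for $j=l-1$ reads $0=1$. Hence $\tau$ is not surjective.
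\par
Suppose now that the instance has no solution, and fix a configuration $(z_j,p_j,q_j)_{j\in\Z}$. By Theorem~\ref{t:known}.(ii) and translation invariance, it is enough to solve~\eqref{e:system} for $0\leq j<L$, for every $L\geq 0$. We show by induction on $L$ that these equations have a solution in polynomials $u_0,v_0,\dots,u_L,v_L\in\C[t]$ such that $\deg u_L\geq 1$ and one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item $\deg v_L=\deg u_L$;
\item $v_L$ is constant and $z_L\in O$.
\end{enumerate}
For $L=0$, take $u_0=v_0=t$.
\par
Assume the statement for $L$. Put $D\coloneqq\deg u_L$ and $\Psi\coloneqq\Phi_L+q_L\in\C[t]$. We claim that
\begin{equation}
\label{e:dichotomy}
\text{either}\quad\deg\Psi\geq 2D,\qquad\text{or}\quad\Psi\text{ is constant and } z_{L+1}\in O^+.
\end{equation}
Under (I), the polynomials $v_L^2,v_L^3,u_L^4,\dots,u_L^{3+N}$ have distinct degrees, all at least $2D$. So $\deg\Psi\geq 2D$ unless $z_L=(0,0)$ and all $e_i(z_L,z_{L+1})$ vanish. Under (II), we have $\deg\Psi\geq 4D$ unless all $e_i(z_L,z_{L+1})$ vanish. In both exceptional cases, $\Psi$ is constant and $z_L\in O$, so $z_{L+1}\in O^+$ by~\eqref{e:step}. This proves~\eqref{e:dichotomy}.
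\par
Put $h\coloneqq a_{L+1}-b_{L+1}$. In each of the following three cases we choose $v_{L+1}$ with $hv_{L+1}=\Psi$, and we then set $u_{L+1}\coloneqq u_L+v_{L+1}+p_L$.
\par
\emph{Case 1: $\Psi$ is constant.} Then $z_{L+1}\in O^+$, so $h\neq 0$ because the instance has no solution. Take $v_{L+1}\coloneqq\Psi/h$. Then $\deg u_{L+1}=D$ and (II) holds.
\par
\emph{Case 2: $\deg\Psi\geq 2D$ and $h\neq 0$.} Take $v_{L+1}\coloneqq\Psi/h$. Its degree exceeds $D$, so $\deg u_{L+1}=\deg v_{L+1}$ and (I) holds.
\par
\emph{Case 3: $\deg\Psi\geq 2D$ and $h=0$.} Let $t_0\in\C$ be a root of $\Psi$. Replace all $u_j$ and $v_j$ with $j\leq L$ by their values at $t_0$. The earlier equations still hold, and $\Psi$ becomes $0$. Take $v_{L+1}\coloneqq t$. Then $u_{L+1}$ and $v_{L+1}$ both have degree $1$, and (I) holds.
\par
This completes the induction. Evaluating at $t=0$ gives a solution in complex numbers.
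\end{proof}

\begin{remark}
For a fixed finite set $S$, the surjectivity of $\tau_S$ is a first-order sentence and so is decidable. By Theorem~\ref{t:known}.(ii), a non-surjective polynomial automaton omits some finite pattern. Theorem~\ref{t:surj} thus shows that the length of the shortest omitted pattern has no computable bound in terms of the presentation.
\end{remark}

\section{Counter-examples}
\label{s:ex}

The polytope in Theorem~\ref{t:bound} cannot be replaced by a smaller convex set, whatever $n$ and $M$ are.

\begin{example}
\label{ex:sharp}
Every vertex of $(n-1)P-nP$ has the form $(n-1)m_1-nm_0$ with $m_0,m_1\in M$. Let $A\coloneqq K^n$, let $J$ be a nilpotent matrix with $J^{n-1}\neq 0$, and put
\[
\tau(c)(g)\coloneqq c(g+m_0)-Jc(g+m_1).
\]
This automaton is reversible, with
\[
\tau^{-1}(c)(g)=\sum_{i=0}^{n-1}J^i\,c\big(g-m_0+i(m_1-m_0)\big).
\]
Every memory set of $\tau^{-1}$ therefore contains $(n-1)m_1-nm_0$.
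\end{example}

Irreducibility cannot be weakened to connectedness in Theorem~\ref{t:bound}.

\begin{example}
\label{ex:reducible}
Let $C\subset K^q$ be the union of the $q\geq 3$ coordinate axes. Then $A\coloneqq C\times K$ is connected of dimension $2$. For $z,z'\in C$, put $\omega(z,z')\coloneqq\sum_{i<q}z^{(i)}z'^{(i+1)}$, where superscripts denote coordinates. Take $d=1$, write $c(j)=(z_j,w_j)$ and $\omega_j\coloneqq\omega(z_j,z_{j+1})$, and define
\[
\tau(c)(j)\coloneqq(z_j,w'_j),\qquad w'_j\coloneqq w_j-\omega_jw_{j+1}.
\]
We have $\omega_j\neq 0$ exactly when $z_j$ and $z_{j+1}$ are non-zero points on the $i$-th and the $(i+1)$-st axis for some $i$. So a product of $q$ consecutive $\omega_j$ always vanishes, while a product of $q-1$ of them need not. It follows that $\tau$ is reversible, with
\[
w_j=\sum_{l=0}^{q-1}\omega_j\cdots\omega_{j+l-1}\,w'_{j+l},
\]
and that every memory set of $\tau^{-1}$ contains $q-1$. However, $S_2(\{0,1\})=\{-2,-1,0,1\}$.
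\end{example}

The ground field must be algebraically closed.

\begin{example}
Let $K\coloneqq\F_{p^l}$ with $l\geq 2$. Identify $K$ with $\F_p^l$ and use the formula of Example~\ref{ex:sharp}, with $d=1$, $m_0=0$, $m_1=1$, and $J$ a nilpotent $l\times l$ matrix over $\F_p$ with $J^{l-1}\neq 0$. Every map $K^2\to K$ is polynomial, so this is a reversible polynomial automaton on the affine line over $K$. Its inverse needs the site $l-1$, whereas $S_1(\{0,1\})=\{-1,0\}$.
\end{example}

Finally, Theorem~\ref{t:inj} cannot be obtained by searching for two periodic configurations with the same image.

\begin{example}
Let $A\coloneqq\C$, $d=1$, and $\tau(c)(j)\coloneqq c(j+1)-2c(j)$. The kernel of this linear automaton is spanned by $j\mapsto 2^j$. So $\tau$ is not injective, although every $\tau^{(q)}$ is an automorphism.
\end{example}

\appendix

\section{Injective endomorphisms of varieties}

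Here $K$ is an algebraically closed field, and injectivity refers to $K$-points. The following is the Ax--Grothendieck theorem (see \cite{ax} and \cite[Proposition~10.4.11]{ega}).

\begin{theorem}
\label{t:ax}
An injective endomorphism of a variety over $K$ is surjective.
\end{theorem}

In positive characteristic, such an endomorphism need not be an automorphism. The following well-known consequence is enough for our purposes.

\begin{lemma}
\label{l:finite}
An injective endomorphism $f$ of an irreducible variety $Y$ over $K$ is a homeomorphism.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:ax}, $f$ is bijective, so we only have to show that it is closed. Let $\nu\colon\widetilde Y\to Y$ be the normalization, and let $\widetilde f\colon\widetilde Y\to\widetilde Y$ be the lift of $f$. It has finite fibers because $\nu\circ\widetilde f=f\circ\nu$. The extension $K(Y)/f^*K(Y)$ is finite, and it is purely inseparable since the fibers of $f$ are points.
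\par
By Zariski's main theorem, $\widetilde f=\rho\circ\iota$, where $\iota$ is an open immersion and $\rho$ is the normalization of $\widetilde Y$ in this extension. The morphism $\rho$ is finite. It is also injective, because $\widetilde Y$ is normal and the extension is purely inseparable. Hence $\widetilde f$ is injective, and so it is surjective by Theorem~\ref{t:ax}. This forces $\iota$ to be an isomorphism, so $\widetilde f$ is finite.
\par
For a closed set $Z\subset Y$, the set $f(Z)=\nu(\widetilde f(\nu^{-1}(Z)))$ is therefore closed.
\end{proof}

\section{Difference transcendence degree}

This appendix proves the classical properties of difference transcendence degree used in Section~\ref{s:rev} (compare \cite[Chapter~4]{levin}).
\par
Let a group $H\cong\Z^l$, with $l\geq 0$, act on a field $E$ by automorphisms. Let $F\subset E$ be an $H$-invariant subfield. An element $v\in E$ is \emph{$H$-transcendental} over $F$ if the family $(h\cdot v)_{h\in H}$ is algebraically independent over $F$. For a finite family $U=(v_1,\dots,v_s)$ in $E$, let $F\langle U\rangle$ be the field generated over $F$ by all the $h\cdot v_i$. Define $\delta(U/F)$ to be the number of indices $i$ such that $v_i$ is $H$-transcendental over $F\langle v_1,\dots,v_{i-1}\rangle$. For $l=0$, this is the usual transcendence degree of $F(U)$ over $F$.
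\par
Identify $H$ with $\Z^l$ and put $B_L\coloneqq\{0,\dots,L-1\}^l$. For $B\subset H$, let $BU$ be the family of all $h\cdot v_i$ with $h\in B$.

\begin{lemma}
\label{l:limit}
One has
\[
\delta(U/F)=\lim_{L\to\infty}\frac{\trdeg\big(F(B_LU)/F\big)}{|B_L|}.
\]
\end{lemma}

\begin{proof}
For $v\in E$, let $t_L$ be the transcendence degree of $F(B_LU,B_Lv)$ over $F(B_LU)$. By induction on the length of $U$, it suffices to show that $t_L/|B_L|$ tends to $1$ if $v$ is $H$-transcendental over $F\langle U\rangle$, and to $0$ otherwise. In the first case, $t_L=|B_L|$.
\par
In the second case, order $H$ lexicographically. Some translate of $v$ is algebraic over the field generated by $F\langle U\rangle$ and the earlier translates of $v$. Translating back, we find a finite set $T\subset H$ such that $v$ is algebraic over
\[
F(TU)(t\cdot v : t\in T,\ t<0).
\]
If $h\in B_L$ and $h+T\subset B_L$, then $h\cdot v$ is algebraic over $F(B_LU)(h'\cdot v : h'\in B_L,\ h'<h)$. So $t_L$ is at most the number of $h\in B_L$ with $h+T\not\subset B_L$. This number is $o(|B_L|)$, and it is zero when $l=0$.
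\end{proof}

\begin{lemma}
\label{l:delta}
Let $U$ and $V$ be finite families in $E$, and let $F\subset F'$ be $H$-invariant subfields.
\begin{enumerate}[label=(\roman*)]
\item $\delta(U/F)$ is an integer between $0$ and the length of $U$, and it does not depend on the ordering of $U$. It vanishes if $U$ is algebraic over $F$. It equals the length of $U$ if and only if $HU$ is algebraically independent over $F$.
\item $\delta(U,V/F)=\delta(U/F)+\delta(V/F\langle U\rangle)$.
\item $\delta(U/F')\leq\delta(U/F)$, with equality if $F'$ is algebraic over $F$.
\item $\delta(\gamma U/\gamma F)=\delta(U/F)$ for every automorphism $\gamma$ of $E$ that commutes with $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Independence of the ordering and assertion (iii) follow from Lemma~\ref{l:limit}. The other assertions are immediate from the definition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amoroso-patt}
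{\sc S.~Amoroso and Y.~N. Patt}, {\em Decision procedures for surjectivity and injectivity of parallel maps for tessellation structures}, J. Comput. System Sci., 6 (1972), pp.~448--464.

\bibitem{ax}
{\sc J.~Ax}, {\em Injective endomorphisms of varieties and schemes}, Pacific J. Math., 31 (1969), pp.~1--7.

\bibitem{bcw}
{\sc H.~Bass, E.~H. Connell, and D.~Wright}, {\em The Jacobian conjecture: reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. (N.S.), 7 (1982), pp.~287--330.

\bibitem{beaur-kari}
{\sc P.~B\'eaur and J.~Kari}, {\em Effective projections on group shifts to decide properties of group cellular automata}, arXiv:2301.11133.

\bibitem{cc}
{\sc T.~Ceccherini-Silberstein and M.~Coornaert}, {\em On algebraic cellular automata}, J. Lond. Math. Soc. (2), 84 (2011), pp.~541--558.

\bibitem{ccp}
{\sc T.~Ceccherini-Silberstein, M.~Coornaert, and X.~K. Phung}, {\em On injective endomorphisms of symbolic schemes}, Comm. Algebra, 47 (2019), pp.~4824--4852. Numbering as in arXiv:1712.05716.

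\bibitem{czeizler-kari}
{\sc E.~Czeizler and J.~Kari}, {\em A tight linear bound on the synchronization delay of bijective automata}, Theoret. Comput. Sci., 380 (2007), pp.~23--36.

\bibitem{gromov}
{\sc M.~Gromov}, {\em Endomorphisms of symbolic algebraic varieties}, J. Eur. Math. Soc., 1 (1999), pp.~109--197.

\bibitem{ega}
{\sc A.~Grothendieck}, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. Inst. Hautes \'Etudes Sci., 28 (1966).

\bibitem{kari}
{\sc J.~Kari}, {\em Reversibility and surjectivity problems of cellular automata}, J. Comput. System Sci., 48 (1994), pp.~149--182.

\bibitem{levin}
{\sc A.~Levin}, {\em Difference Algebra}, Springer, 2008.

\bibitem{marker}
{\sc D.~Marker}, {\em Model Theory: An Introduction}, Springer, 2002.

\bibitem{ollivier}
{\sc F.~Ollivier}, {\em Le probl\`eme de l'identifiabilit\'e structurelle globale: approche th\'eorique, m\'ethodes effectives et bornes de complexit\'e}, doctoral thesis, \'Ecole Polytechnique, 1990.

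\bibitem{ops}
{\sc A.~Ovchinnikov, G.~Pogudin, and T.~Scanlon}, {\em Effective difference elimination and Nullstellensatz}, J. Eur. Math. Soc., 22 (2020), pp.~2419--2452.

\bibitem{psw}
{\sc G.~Pogudin, T.~Scanlon, and M.~Wibmer}, {\em Solving difference equations in sequences: universality and undecidability}, Forum Math. Sigma, 8 (2020), e33.

\bibitem{post}
{\sc E.~L. Post}, {\em A variant of a recursively unsolvable problem}, Bull. Amer. Math. Soc., 52 (1946), pp.~264--268.

\bibitem{sain-massey}
{\sc M.~K. Sain and J.~L. Massey}, {\em Invertibility of linear time-invariant dynamical systems}, IEEE Trans. Automat. Control, 14 (1969), pp.~141--149.

\bibitem{shannon-sweedler}
{\sc D.~Shannon and M.~Sweedler}, {\em Using Gr\"obner bases to determine algebra membership, split surjective algebra homomorphisms determine birational equivalence}, J. Symbolic Comput., 6 (1988), pp.~267--273.

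\bibitem{sutner}
{\sc K.~Sutner}, {\em De Bruijn graphs and linear cellular automata}, Complex Systems, 5 (1991), pp.~19--30.

\end{thebibliography}

\end{document}
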